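# A short proof that FSZ does not imply FSZ⁺

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keilberg proved that a certain wreath product of order $p^{(p+1)^2}$ is $FSZ$ but not $FSZ^+$ for every prime $p>3$. We give a short, self-contained proof of his theorem, for the same group. It rests on a condition on character sums that implies $FSZ$ and passes from $D$ to $D\wr C_p$. The same argument shows that all Sylow subgroups of symmetric groups are $FSZ$. We also show that, for $p>3$, the least order of a $p$-group that is $FSZ$ but not $FSZ^+$ is $p^{p+3}$.

## 1. Introduction

All groups are finite, $p$ is a prime, and $C_p$ is the cyclic group of order $p$. For a group $K$, elements $u,g\in K$ and $m\ge1$, put
$$K_m(u,g)=\{a\in K: a^m=(au)^m=g\}.$$
The group $K$ is $FSZ_m$ if $|K_m(u,g)|=|K_m(u,g^n)|$ for all $u,g$ and all $n$ prime to $|K|$. It is $FSZ_m^+$ if the centralizer of each of its elements is $FSZ_m$. It is $FSZ$, or $FSZ^+$, if the corresponding property holds for all $m$.

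### Previous results

Iovanov, Mason and Montgomery [1] introduced these notions. They showed that $FSZ$, as defined above, is equivalent to integrality of all Frobenius–Schur indicators of the Drinfeld double. They found non-$FSZ$ groups of order $5^6$ by computer, and left open whether $FSZ$ implies $FSZ^+$. Schauenburg [6] gave a character-theoretic criterion for $FSZ$. Keilberg [4] constructed non-$FSZ$ groups of order $p^{p+1}$ for all $p>3$, and then settled the question of [1] with the following example.

Let $Q=\langle a_1\rangle\times\dots\times\langle a_p\rangle$, where $a_1$ has order $p^2$ and the other generators have order $p$. Let $b$ be the automorphism of order $p$ given by
$$a_1\mapsto a_1a_2^{-1},\qquad a_k\mapsto a_ka_{k+1}\quad(1<k<p),\qquad a_p\mapsto a_p .$$
Put $F=Q\rtimes\langle b\rangle$. This group has order $p^{p+2}$ and is called $F(p,1)$ in [5].

**Theorem A** (Keilberg [5, Theorem 5.4])**.** *For every prime $p$, the group $G=F\wr C_p$ is $FSZ$. It is $FSZ_p^+$ if and only if $p\le3$. In particular, for $p>3$ it is $FSZ$ but not $FSZ^+$.*

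The proof in [5] is the only one I know of. It classifies the centralizers in $F$ and in wreath products, and reduces the $FSZ$ property to a system of equations by a four-case analysis. It then treats that system separately for abelian groups, for $F$ with $m=p^2$, and for $F$ with $m=p$. The failure of $FSZ^+$ is imported from [4] through a theorem relating central quotients to central products.

### What is new

Sections 2–5 prove Theorem A without any of these intermediate results. The new idea is to strengthen $FSZ$ to a property, called *alignment*, that wreath products inherit. The single identity (6) below then replaces the counting of solutions, for all $m$ at once. The failure of $FSZ^+$ is checked directly in the centralizer chosen by Keilberg. Only textbook character theory is assumed.

Two further results, which to my knowledge are new, follow in Section 6.

**Theorem B.** *Every Sylow subgroup of every symmetric group is $FSZ$.*

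This answers the question that motivated [5], where it is proved for the Sylow $p$-subgroup of the symmetric group of degree $p^3$.

**Theorem C.** *For $p>3$, the least order of a $p$-group that is $FSZ$ but not $FSZ^+$ is $p^{p+3}$.*

The example in Theorem C needs no characters. A reader who wants only the existence of such groups can read the first paragraph of Section 2, formula (7), Lemma 4 and Section 6.

## 2. Aligned groups

Let $K$ be a $p$-group, and let $n$ always denote an integer prime to $p$. Suppose $m=m_0k$, where $m_0$ is a power of $p$ and $kl\equiv1\pmod{|K|}$. Then $K_m(u,g)=K_{m_0}(u,g^l)$. So it suffices to check $FSZ_m$ for $m\in\{1,p,p^2,\dots\}$, and **from now on $m$ ranges over this set**.

Let $R_m(g)=\{x\in K:x^m=g\}$. This is a union of conjugacy classes of $C_K(g)$. We have $C_K(g^n)=C_K(g)$, and since $x\mapsto x^n$ permutes $K$,
$$R_m(g^n)=\{x^n:x\in R_m(g)\}.\tag{1}$$
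In the group algebra, put
$$T_m(g)=\Big(\sum_{a\in R_m(g)}a^{-1}\Big)\Big(\sum_{c\in R_m(g)}c\Big)=\sum_{u\in K}|K_m(u,g)|\,u.\tag{2}$$
Both factors are central in $\mathbb C[C_K(g)]$. The group $K$ is $FSZ_m$ exactly when $T_m(g^n)=T_m(g)$ for all $g$ and $n$.

For an irreducible character $\chi$ of $C_K(g)$, put
$$S_m(\chi,g)=\sum_{x\in R_m(g)}\chi(x).$$
Let $\gamma_n$ be the automorphism of $\mathbb Q(e^{2\pi i/|K|})$ that raises $e^{2\pi i/|K|}$ to the $n$-th power. By (1),
$$S_m(\chi,g^n)=\gamma_n\big(S_m(\chi,g)\big).\tag{3}$$

**Definition.** A real number $\theta$ is a *phase* for $(\chi,g)$ if
$$S_m(\chi,g)\in\mathbb Q\,e^{i\theta/m}\qquad\text{for all }m=1,p,p^2,\dots.$$
The $p$-group $K$ is *aligned* if every pair $(\chi,g)$ has a phase.

A phase exists automatically in two situations.

* **(a)** $g=1$. By (3) all the sums are rational, so $\theta=0$ works.
* **(b)** $S_m(\chi,g)=0$ for all $m\ge p$, as happens when $g$ is not a $p$-th power. Then only $S_1(\chi,g)=\chi(g)$ matters. It is $\chi(1)$ times a root of unity, because $g$ is central in $C_K(g)$.

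The next lemma follows from Schauenburg's criterion [6, Theorem 8.4]. We include a proof.

**Lemma 1.** *An aligned $p$-group is $FSZ$.*

*Proof.* By (2) and Schur's lemma, $T_m(g)$ acts on the representation affording $\chi$ as the scalar $|S_m(\chi,g)|^2/\chi(1)^2$. Alignment makes this scalar rational. Since $\gamma_n$ commutes with complex conjugation, (3) shows that $T_m(g^n)$ acts as the same scalar. This holds for every irreducible $\chi$, so $T_m(g^n)=T_m(g)$. ∎

## 3. Wreath products

Write $E\wr C_p=E^p\rtimes\langle\sigma\rangle$, where $E^p$ is the direct power, coordinates are indexed by $\mathbb Z/p$, and $(\sigma x\sigma^{-1})_k=x_{k+1}$. For $w=x\sigma^j$ with $x\in E^p$ and $0<j<p$, define the *cycle product*
$$c(w)=x_0x_jx_{2j}\cdots x_{(p-1)j}.$$
The coordinates of $w^p$ are the cyclic rotations of this product, so they are all conjugate to $c(w)$. On each coset $E^p\sigma^j$, the map $c$ takes each value in $E$ exactly $|E|^{p-1}$ times.

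We recall the standard description of the irreducible characters $\chi$ of $E\wr C_p$ (see [2, Chapter 6] and [3, §4.3]). Either $\chi$ is induced from an irreducible character of $E^p$, or there are an irreducible character $\psi$ of $E$ and a complex number $\lambda$ with $\lambda^p=1$ such that
$$\chi(x)=\prod_k\psi(x_k),\qquad \chi(x\sigma^j)=\lambda^j\,\psi\big(c(x\sigma^j)\big)\quad(0<j<p).\tag{4}$$

Indeed, $E^p$ has prime index, so by Clifford theory a character $\chi$ that is not induced from $E^p$ restricts irreducibly to it. The restriction is $\sigma$-invariant, so it is afforded by a tensor power $V^{\otimes p}$. By Schur's lemma, $\sigma$ acts as a scalar $\lambda$ times the cyclic shift of the factors. If $A_k$ is the matrix of $x_k$ on $V$, the trace of $x\sigma^j$ is therefore
$$\lambda^j\sum_{r_0,\dots,r_{p-1}}\ \prod_k (A_k)_{r_k,r_{k+j}}=\lambda^j\operatorname{tr}(A_0A_j\cdots A_{(p-1)j}).\tag{5}$$

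**Lemma 2.** *Direct products of aligned $p$-groups are aligned. If $D$ is an aligned $p$-group, so is $W=D\wr C_p$.*

*Proof.* In a direct product, the centralizers, their irreducible characters and the sets $R_m$ all factor. So the sums $S_m$ multiply and phases add. In particular $B=D^p$ is aligned.

Let $g\in W$. If $g\notin B$, then $g$ is not a $p$-th power and (b) applies. If $C_W(g)\le B$, the sums for $g$ are the same in $W$ as in $B$, so they have phases.

In the remaining case $g$ lies in $B$ and commutes with an element of $B\sigma$, so its coordinates are conjugate in $D$. After conjugating $g$, we may assume that
$$g=(d,\dots,d),\qquad C_W(g)=E\wr C_p,\qquad\text{where }E=C_D(d).$$
Let $\chi$ be an irreducible character of $E\wr C_p$.

Suppose $\chi$ is induced from an irreducible character $\eta$ of $E^p=C_B(g)$. Then $\chi$ vanishes off $E^p$, and on $E^p$ it is the sum of the $p$ conjugates of $\eta$ under $\langle\sigma\rangle$. Since $R_m(g)\cap B$ is $\sigma$-invariant, $S_m(\chi,g)=p\,S_m(\eta,g)$, the latter sum being taken in $B$. So a phase for $(\eta,g)$ is a phase for $(\chi,g)$.

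Otherwise $\chi$ is given by (4). The $m$-th roots of $g$ in $E^p$ are the tuples of $m$-th roots of $d$. Since $d$ is central in $E$, for $m\ge p$ an element $w\in C_W(g)\setminus E^p$ satisfies $w^m=g$ exactly when $c(w)^{m/p}=d$. Hence
$$\boxed{\,S_m(\chi,g)=S_m(\psi,d)^p+|E|^{p-1}\,(\lambda+\dots+\lambda^{p-1})\,S_{m/p}(\psi,d)\,}\tag{6}$$
where the second term is omitted for $m=1$. The sum $\lambda+\dots+\lambda^{p-1}$ is $p-1$ or $-1$. If $\theta$ is a phase for $(\psi,d)$, both terms of (6) lie in $\mathbb Q\,e^{ip\theta/m}$. So $p\theta$ is a phase for $(\chi,g)$. ∎

## 4. The group $G$ is $FSZ$

Write $x\in F$ as $x=a_1^{k_1}\cdots a_p^{k_p}b^j$, and put $s(x)=k_1 \bmod p$ and $t(x)=j \bmod p$. Both $s$ and $t$ are homomorphisms $F\to\mathbb Z/p$. The elements
$$y=a_1^p,\qquad z=a_1^pa_p^{-1}$$
are central and generate a subgroup isomorphic to $C_p\times C_p$. We claim that
$$x^p=\begin{cases}y^{s(x)}&\text{if }t(x)=0,\\ z^{s(x)}&\text{if }t(x)\ne0.\end{cases}\tag{7}$$

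The first case is clear. For the second, write $Q$ additively and put $\delta=b-1\in\operatorname{End}(Q)$. Then $p\delta=0$, and $\delta^{p-1}$ sends $a_1$ to $-a_p$ and kills $a_2,\dots,a_p$. In particular $\delta^p=0$, which confirms that $b^p=1$. For $q\in Q$ and $p\nmid j$, the element $(qb^j)^p$ is the image of $q$ under
$$1+b+\dots+b^{p-1}=\sum_{k=1}^p\binom pk\delta^{k-1}=p+\delta^{p-1}.$$
This image is $s(q)(pa_1-a_p)$, which proves (7).

**Lemma 3.** *$F$ is aligned.*

*Proof.* By (a), (b) and (7), we may assume that $g=y^r$ or $g=z^r$ with $p\nmid r$. Then $C_F(g)=F$, and $R_m(g)$ is empty for $m\ge p^2$. Let $N=\ker s\cap\ker t$. By (7),
$$R_p(y^r)=a_1^rN,\qquad R_p(z^r)=\bigsqcup_{j=1}^{p-1}a_1^rb^jN .$$
Let $\chi$ be an irreducible character of $F$.

If $N\not\le\ker\chi$, the representation affording $\chi$ has no nonzero $N$-fixed vector, so $\sum_{x\in N}x$ acts as zero. Then $\chi$ sums to zero on each coset of $N$, and (b) applies.

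Otherwise $\chi$ is a linear character of $F/N\cong C_p\times C_p$. Choose $\theta$ with $e^{i\theta/p}=\chi(a_1^r)$. Then $S_1(\chi,g)=1=e^{i\theta}$. Also $S_p(\chi,g)$ is $|N|e^{i\theta/p}$ times either $1$ or the integer $\sum_{j=1}^{p-1}\chi(b)^j$. So $\theta$ is a phase. ∎

By Lemmas 3, 2 and 1, the group $G=F\wr C_p$ is $FSZ$. This is the first assertion of Theorem A.

## 5. The group $G$ is $FSZ_p^+$ exactly when $p\le3$

**The case $p\le3$.** Here every $p$-group $K$ is $FSZ_p$, by the following argument from [1]. Write $n=\varepsilon+pk$ with $\varepsilon=\pm1$. By (1),
$$R_p(g^n)=\{x^\varepsilon g^k:x\in R_p(g)\}.$$
In the product (2) for $T_p(g^n)$, the factors $g^{-k}$ and $g^k$ cancel, and $\varepsilon=-1$ only interchanges the two commuting sums. So $T_p(g^n)=T_p(g)$. In particular, all centralizers in $G$ are $FSZ_p$.

**The case $p>3$.** The next lemma isolates the obstruction behind [4, Theorem 1.9].

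**Lemma 4.** *Let $p>3$, let $K$ be a $p$-group, let $s:K\to\mathbb Z/p$ be a homomorphism, and let $g\in K$. If $s(R_p(g))\supseteq\{1,2\}$ and $s(R_p(g^2))\subseteq\{2,4\}$, then $K$ is not $FSZ_p$.*

*Proof.* Choose $a,c\in R_p(g)$ with $s(a)=1$ and $s(c)=2$, and put $u=a^{-1}c$. Then $a\in K_p(u,g)$. But $K_p(u,g^2)$ is empty, because $s(u)=1$ and no two elements of $\{2,4\}$ differ by $1$ modulo $p$. ∎

Put $d=zy^{-2}$, so that $\langle y,z\rangle=\langle y\rangle\times\langle d\rangle$, and let
$$h=(d,1,\dots,1)\,\sigma\in G.$$
Since $d$ is central in $F$, the element $h$ acts on the base group $F^p$ as $\sigma$ does. Its centralizer in $F^p$ is therefore the diagonal, which we identify with $F$. As $G=F^p\langle h\rangle$, we obtain
$$C_G(h)=F\langle h\rangle,\qquad h^p=d,\qquad F\cap\langle h\rangle=\langle d\rangle .$$
Since $s(d)=0$, the homomorphism $s$ extends to $C_G(h)$ with $s(h)=0$. By (7), for $x\in F$,
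$$(xh^k)^p=y^{s(x)}d^{\,k}\quad\text{or}\quad y^{2s(x)}d^{\,s(x)+k}.$$

Take $g=y^2$. The elements $a_1bh^{-1}$ and $a_1^2$ are $p$-th roots of $g$, with $s$-values $1$ and $2$. By the last display, every $p$-th root of $g^2=y^4$ in $C_G(h)$ has $s$-value $4$ or $2$. By Lemma 4, $C_G(h)$ is not $FSZ_p$. This completes the proof of Theorem A. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** A Sylow $p$-subgroup of a symmetric group is a direct product of groups $P_k$, where $P_0=1$ and $P_{k+1}=P_k\wr C_p$. The trivial group is aligned, so Lemmas 2 and 1 apply. ∎

**Proof of Theorem C.** Let $p>3$ and $d=zy^{-2}$.

*The example.* Let $H=F/\langle d\rangle$. This is Keilberg's non-$FSZ$ group of order $p^{p+1}$ from [4]. The maps $s$ and $t$ descend to $H$. By (7), each $x\in H$ has $x^p=y^{s(x)}$ if $t(x)=0$, and $x^p=y^{2s(x)}$ otherwise. Let
$$M=\langle v,w\mid v^{p^2}=w^p=1,\ wvw^{-1}=v^{1+p}\rangle .$$
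This group has order $p^3$, and $(v^kw^l)^p=v^{kp}$ because $p$ is odd. Let $\Gamma=HM$ be the central product in which $y$ is identified with $v^p$. Then $|\Gamma|=p^{p+3}$ and
$$(xv^kw^l)^p=x^py^k\qquad(x\in H).$$

*$\Gamma$ is $FSZ$.* All $p$-th powers lie in $\langle y\rangle$, and $(va)^p=ya^p$ for every $a\in\Gamma$. So $a\mapsto va$ is a bijection from $\Gamma_p(u,g)$ to $\Gamma_p(u,yg)$. For fixed $u$, the number $|\Gamma_p(u,g)|$ is therefore constant for $g\in\langle y\rangle$ and zero for all other $g$. This gives $FSZ_p$.

For $m\ge p^2$, the set $\Gamma_m(u,g)$ is empty unless $g=1$. For $m=1$, its size does not depend on $g$. Hence $\Gamma$ is $FSZ$.

*$\Gamma$ is not $FSZ^+$.* We have $C_\Gamma(w)=H\,C_M(w)=H\times\langle w\rangle$. Extend $s$ to this group by $s(w)=0$. The element $g=y^2$ has the $p$-th roots $a_1b$ and $a_1^2$, with $s$-values $1$ and $2$. Every $p$-th root of $y^4$ in this group has $s$-value $2$ or $4$. By Lemma 4, $C_\Gamma(w)$ is not $FSZ_p$.

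*Minimality.* We use the known fact that a $p$-group of nilpotency class less than $p$ is regular, and hence $FSZ$ [1, Example 4.3]. Let $K$ be an $FSZ$ $p$-group in which $C=C_K(h)$ is not $FSZ$. Then $C\ne K$, so $h\notin Z(K)$. Since $Z(C)$ contains both $h$ and $Z(K)$, we have $|Z(C)|\ge p^2$.

Also $C$ has class at least $p$. So $C/Z(C)$ has class at least $p-1$, and hence order at least $p^p$. Therefore $|K|\ge p\,|C|\ge p^{p+3}$. ∎
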